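\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem*{ex*}{Example}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}

\title{Tensor Rank: A Lower Bound by Counting Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexeev, Forbes and Tsimerman constructed, for odd $d$, explicit 0/1 tensors $T:[n]^d\to\F$ whose rank over every field is $2n^{\lfloor d/2\rfloor}+n-\Theta(d\lg n)$. For $d=3$ this is $3n-\Theta(\lg n)$. We give a simpler proof. Our tensors grow by one repeated operation, chosen so that the rank--nullity theorem can replace the substitution method. An appendix uses the same count to recover the exact low-order terms of the original bounds, and to improve them slightly.
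\end{abstract}
\maketitle

\section{Introduction}

Most polynomials need large algebraic circuits, but proving this for a specific polynomial is notoriously hard. Tensor rank poses the same problem in a very plain model. An order-$d$ \textit{tensor} is an array $T:[n]^d\to\F$, and its \textit{rank} is the least number of arrays of the form $v_1(i_1)\cdots v_d(i_d)$ that add up to it.

Lower bounds in this model carry over to stronger ones. By work of Strassen~\cite{strassen}, an order-3 tensor of super-linear rank yields a cubic polynomial with no linear-size circuits. By work of Raz~\cite{raz}, tensors of slowly growing order $d$ and rank $n^{(1-o(1))d}$ yield polynomials with no polynomial-size formulas. These implications call for \textit{explicit} tensors, by which we mean that a single algorithm computes any requested entry in time polynomial in $d\lg n$.

The known bounds for explicit tensors fall short of both targets. Among those valid over all fields, the strongest we know of is the main theorem of Alexeev, Forbes and Tsimerman~\cite{aft}, which gives rank $3n-\Theta(\lg n)$ in order 3. This paper shows how little is needed to prove it.

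\section{Prior Work}

The proof in~\cite{aft} uses the \textit{substitution method}, called layer reduction there, which goes back to Pan~\cite{pan}. One removes a layer of the tensor and lowers the rank, at the price of adding unknown multiples of that layer to all the others. The tensors of~\cite{aft} double in two directions at once. To undo a doubling, one iterates the substitution along one axis, follows the unknown coefficients, iterates it along a second axis in the altered tensor, and discards the layer where the coefficients have collected. A further round of substitutions handles the third axis. The shortest account we know is by Landsberg and Micha{\l}ek~\cite[Section 3]{lm}. It follows this plan with a streamlined substitution lemma, and gives rank $3n-\lg n-3$ when $n$ is a power of two.

Independently of~\cite{aft}, Weitz~\cite{weitz} obtained rank $2n^k-O(n^{k-1})$ in order $2k+1$. He also doubles in two directions, and uses the partitioning theorems of Brockett and Dobkin~\cite{bd}. More recently, Dvir~\cite{dvir} obtained rank $(2-\epsilon)n$ with a constant number of layers from dimension expanders, and Lovitz~\cite{lovitz} obtained border rank $3n-O(n^{3/4})$ over $\mathbb{C}$. These results do not imply the theorem of~\cite{aft}.

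Several of our ingredients are borrowed. From~\cite{aft} we take the use of identity blocks of geometrically growing size, and the extra column that fills out the third axis. The reshaping to higher order is folklore (see~\cite{raz,aft}). The inequality in Corollary~\ref{cor:extend} is a special case of a bound of Brockett and Dobkin~\cite{bd} (see~\cite[Theorem 2]{weitz}). We prove it by projecting a space spanned by rank-one matrices, a standard device in work on the direct sum problem (see~\cite[Section 3.1]{bpr}). What we have not seen elsewhere is a construction for which this easy inequality proves the whole theorem.

\section{Our Results}

Let $F_1=F_2=1,F_3=2,\ldots$ be the Fibonacci numbers. For $N\ge2$, let $s(N)$ be the least $s\ge1$ with $F_s\ge N-1$. Then $s(N)=\log_\varphi N+O(1)$, where $\varphi$ is the golden ratio. Also $s(N)\le N$, because $F_N\ge N-1$. We prove the theorem of~\cite{aft} in the following form.

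\begin{thm*}[Corollaries~\ref{cor:cube} and~\ref{cor:high}]
Let $d=2k+1\ge3$, and let $n\ge2$ satisfy $n\ge s(n^k)$. There is an explicit 0/1 tensor of size $[n]^d$ whose rank over every field is exactly
\[
2n^k+n-s(n^k)-3\;=\;2n^{\lfloor d/2\rfloor}+n-\Theta(d\lg n).
\]
\end{thm*}

The condition on $n$ always holds for $d=3$, and it holds for all large $n$ when $d$ is fixed. More generally it covers the range $n=\omega(d\lg n)$ in which the proof of~\cite[Corollary E.2]{aft} operates.

The argument, given in Section~\ref{sect:main}, compares the rank of an order-3 tensor with the sum of its three side lengths. Attaching an identity block lengthens one side by as much as the length of another, and widens the gap between these two quantities by exactly one. Logarithmically many such steps turn a single entry into a cube of side $n$.

The saving comes from attaching only one block at a time. A step is then undone by setting one variable to zero, and the drop in rank is read off from the dimension of a kernel. There is no substitution lemma to prove or iterate, and there are no unknown coefficients to follow: every tensor in the argument is a subtensor of the final one. The third axis is handled by the same step as the other two, and the parity of $n$ plays no role.

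The paper~\cite{aft} also determines the logarithmic term for its own tensors. In Appendix~\ref{sect:exact} we show that running our count twice recovers those values, and gives a little more.

\begin{thm*}[Corollaries~\ref{cor:aft} and~\ref{cor:best}]
The tensors of~\cite[Theorem 5.6 and Corollary 5.7]{aft} have the ranks stated there. Moreover, for every $n\ge2$ there is an explicit 0/1 tensor of size $[n]^3$ with rank $3n-\lceil\lg n\rceil-3$ over every field.
\end{thm*}

None of the cited results is used in the proofs.

\section{Definitions and Notation}

We fix an arbitrary field $\F$, and write $[n]=\{1,\ldots,n\}$ and $\lg=\log_2$.

\begin{defn}
A tensor $T:[a]\times[b]\times[c]\to\F$ has \textbf{size} $(a,b,c)$, and $a,b,c$ are its \textbf{sides}. We identify it with the trilinear form $f=\sum T(i,j,k)\,x_iy_jz_k$. Its \textbf{rank} is then the least $r$ such that $f=\sum_{l=1}^r u_l(x)v_l(y)w_l(z)$ for some linear forms $u_l,v_l,w_l$.
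\end{defn}

The rank is at most the number of monomials. Padding with zeros does not change it, since unused variables can be set to zero in any decomposition.

\begin{defn}
Write $f=\sum_j f_j(x,z)\,y_j$. The bilinear forms $f_j$ are the \textbf{$y$-layers} of $f$. The $x$-layers and $z$-layers are defined in the same way.
\end{defn}

We use the familiar restatement of rank in terms of layers.

\begin{fact}\label{fact:span}
The rank of $f$ is the least number of products $u(x)w(z)$ whose span contains every $y$-layer of $f$.
\end{fact}
\begin{proof}
If $v_l=\sum_j\beta_{l,j}y_j$, then $f=\sum_l u_lv_lw_l$ holds exactly when $f_j=\sum_l\beta_{l,j}u_lw_l$ for all $j$.
\end{proof}

\section{Fibonacci Tensors}\label{sect:main}

In this section we prove the order-3 bound. Everything rests on the following count.

\begin{lem}\label{lem:count}
Let $f$ be obtained from a trilinear form $g$ by setting one $z$-variable to zero. If this turns $m$ linearly independent $y$-layers of $g$ into zero, then $\rank(f)\le\rank(g)-m$.
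\end{lem}
\begin{proof}
Let $r=\rank(g)$, and take $r$ products whose span $V$ contains the $y$-layers of $g$. Setting the variable to zero is a linear map $\pi$ on $V$. Its kernel has dimension at least $m$, so $\dim\pi(V)\le r-m$. As $\pi$ sends products to products, $\pi(V)$ is spanned by products, and hence by at most $r-m$ of them. It contains the $y$-layers of $f$, so Fact~\ref{fact:span} gives the claim.
\end{proof}

\begin{cor}\label{cor:extend}
Let $f$ have size $(a,b,c)$ and let $0\le m\le a$. Then
\[
g=f+z_{c+1}\sum_{i=1}^m x_iy_{b+i}
\]
has size $(a,b+m,c+1)$, and $\rank(g)=\rank(f)+m$.
\end{cor}
\begin{proof}
Adding $m$ monomials raises the rank by at most $m$. Conversely, setting $z_{c+1}=0$ returns $f$ and annihilates the $m$ independent $y$-layers $x_iz_{c+1}$, so Lemma~\ref{lem:count} applies.
\end{proof}

By symmetry, both statements hold with the roles of $x,y,z$ permuted. We call the passage from $f$ to $g$, in any orientation, an \textbf{extension}. The \textbf{gap} of a tensor $f$ of size $(a,b,c)$ is $a+b+c-\rank(f)$. Thus \textit{every extension raises the gap by exactly one}.

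\begin{thm}\label{thm:main}
Let $N\ge2$ and $s(N)\le n\le N$. There is a 0/1 tensor of size $(N,N,n)$, not depending on $\F$, such that
\begin{enumerate}
\item its rank and its number of ones both equal $2N+n-s(N)-3$;
\item given $N$ and $n$, any entry can be computed in time polynomial in $\lg N$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $s=s(N)$ and $t_c=\min(F_c,N-1)$, so that $0\le t_{c+2}-t_c\le t_{c+1}$. Start from $x_1y_1z_1$, which has size $(t_1,t_2,1)$ and gap 2. Extend the first and second sides alternately, each time with one new $z$-variable:
\[
(t_1,t_2,1)\to(t_3,t_2,2)\to(t_3,t_4,3)\to(t_5,t_4,4)\to\cdots.
\]
Since $t_s=t_{s+1}=N-1$, after $s-1$ extensions the size is $(N-1,N-1,s)$. Now extend the third side by adding $y_N\sum_{i=1}^{n-s}x_iz_{s+i}$, which is allowed as $0\le n-s\le N-1$.

\underline{(1):} The result has size $(N-1,N,n)$ and gap $s+2$, so its rank is $2N+n-s-3$. Each extension added as many ones as it added to the rank. Padding with a zero layer gives size $(N,N,n)$.

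\underline{(2):} The ones lie on $s+1=O(\lg N)$ diagonal segments. Their endpoints are found by running the Fibonacci recurrence, and a given position can be tested against each segment in turn.
\end{proof}

Taking $N=n$ gives the bound for cubes.

\begin{cor}\label{cor:cube}
For every $n\ge2$ there is an explicit 0/1 tensor of size $[n]^3$ whose rank over every field is $3n-s(n)-3=3n-\Theta(\lg n)$.
\end{cor}

\begin{ex*}
For $N=n=9$ we have $s=6$, and the rank is 18. Before padding, the coefficient of $x_iy_j$ is the $(i,j)$ entry of the following matrix, where dots are zeros.
\[
\begin{bmatrix}
z_1&z_3&\cdot&z_5&\cdot&\cdot&\cdot&\cdot&z_7\\
z_2&\cdot&z_3&\cdot&z_5&\cdot&\cdot&\cdot&z_8\\
z_4&\cdot&\cdot&\cdot&\cdot&z_5&\cdot&\cdot&z_9\\
\cdot&z_4&\cdot&\cdot&\cdot&\cdot&z_5&\cdot&\cdot\\
\cdot&\cdot&z_4&\cdot&\cdot&\cdot&\cdot&z_5&\cdot\\
z_6&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
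\cdot&z_6&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&z_6&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot
\end{bmatrix}
\]
\end{ex*}

\begin{thebibliography}{99}

\bibitem{aft} B. Alexeev, M. A. Forbes and J. Tsimerman, \textit{Tensor rank: some lower and upper bounds}, Proc. 26th IEEE Conference on Computational Complexity (2011), 283--291. Statement numbers refer to arXiv:1102.0072.

\bibitem{bd} R. W. Brockett and D. Dobkin, \textit{On the optimal evaluation of a set of bilinear forms}, Linear Algebra Appl. 19 (1978), 207--235.

\bibitem{bpr} J. Buczy\'nski, E. Postinghel and F. Rupniewski, \textit{On Strassen's rank additivity for small three-way tensors}, arXiv:1902.06582.

\bibitem{dvir} Z. Dvir, \textit{Tensor rank and dimension expanders}, arXiv:2511.02670.

\bibitem{lm} J. M. Landsberg and M. Micha{\l}ek, \textit{Abelian tensors}, arXiv:1504.03732.

\bibitem{lovitz} B. Lovitz, \textit{Explicit tensors beyond the linear flattening barrier}, arXiv:2610.08504.

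\bibitem{pan} V. Ya. Pan, \textit{Methods of computing values of polynomials}, Russian Math. Surveys 21 (1966), 105--136.

\bibitem{raz} R. Raz, \textit{Tensor-rank and lower bounds for arithmetic formulas}, Proc. 42nd ACM Symposium on Theory of Computing (2010), 659--666.

\bibitem{strassen} V. Strassen, \textit{Vermeidung von Divisionen}, J. Reine Angew. Math. 264 (1973), 184--202.

\bibitem{weitz} B. Weitz, \textit{An improvement on ranks of explicit tensors}, arXiv:1102.0580.

\end{thebibliography}

\appendix

\section{Higher-Order Tensors}\label{sect:high}

The usual reshaping carries Theorem~\ref{thm:main} to every odd order.

\begin{cor}\label{cor:high}
Let $k\ge1$, and let $n\ge2$ satisfy $n\ge s(n^k)$. There is an explicit 0/1 tensor of size $[n]^{2k+1}$ whose rank over every field is $2n^k+n-s(n^k)-3$.
\end{cor}
\begin{proof}
Let $T$ be the tensor of Theorem~\ref{thm:main} with $N=n^k$. Identify $[N]$ with $[n]^k$ using base-$n$ digits, and set
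\[
T'(i_1,\ldots,i_{2k+1})=T\bigl((i_1,\ldots,i_k),(i_{k+1},\ldots,i_{2k}),i_{2k+1}\bigr).
\]
This is explicit because $\lg N=k\lg n$. In any decomposition of $T'$, grouping the first $k$ and the next $k$ factors of each term gives a decomposition of $T$. Hence $\rank(T')\ge\rank(T)$. Equality holds because $T'$ has only $\rank(T)$ non-zero entries.
\end{proof}

\section{Exact Low-Order Terms}\label{sect:exact}

This appendix concerns only the exact value of the logarithmic term, and nothing above depends on it. We show that two extensions can share their new $z$-variable. This is the doubling step of~\cite[Lemma 5.2]{aft} and~\cite{weitz}, with a quotient space doing the work of layer reduction.

\begin{lem}\label{lem:double}
Let $f$ have size $(a,b,c)$, and let $0\le m\le a$ and $0\le m'\le b$. Then
\[
g=f+z_{c+1}\Bigl(\sum_{i=1}^m x_iy_{b+i}+\sum_{j=1}^{m'}x_{a+j}y_j\Bigr)
\]
has size $(a+m',b+m,c+1)$, and $\rank(g)=\rank(f)+m+m'$. In particular, the gap again rises by exactly one.
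\end{lem}
\begin{proof}
The upper bound is clear. Let $r=\rank(g)$, and take $r$ products whose span $V$ contains the $y$-layers of $g$. Then $V$ contains the $m$-dimensional space $K$ spanned by $x_1z_{c+1},\ldots,x_mz_{c+1}$, so at most $r-m$ of the products suffice to span $V/K$. By Fact~\ref{fact:span}, adding a suitable element of $K$ to each $y$-layer of $g$ therefore gives a form $g'$ of rank at most $r-m$.

The added terms are multiples of $z_{c+1}$ and involve no $x_{a+j}$. So setting $z_{c+1}=0$ turns $g'$ into $f$, and annihilates the $m'$ independent $x$-layers $y_jz_{c+1}$ of $g'$. Lemma~\ref{lem:count} gives $\rank(f)\le r-m-m'$.
\end{proof}

Up to renumbering variables, the tensors of~\cite[Theorem 5.6 and Corollary 5.7]{aft} are as follows. The tensor $T_n$ has size $(n,n,\lfloor\lg n\rfloor+1)$, with $T_1=x_1y_1z_1$ and, for $n\ge2$ and $h=\lfloor n/2\rfloor$,
\[
T_n=T_h+z_{\lfloor\lg n\rfloor+1}\sum_{i=1}^h(x_iy_{h+i}+x_{h+i}y_i).
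\]
For $n\ge2$ and $c=\lfloor\lg(n-1)\rfloor+1$, the tensor $T'_n$ is $T_{n-1}+y_n\sum_{i=1}^{n-c}x_iz_{c+i}$, padded to size $(n,n,n)$. Let $H(n)$ count the ones among the binary digits of $n$.

\begin{cor}\label{cor:aft}
Over every field,
\[
\rank(T_n)=2n-2H(n)+1,\qquad
\rank(T'_n)=3n-2H(n-1)-\lfloor\lg(n-1)\rfloor-2.
\]
\end{cor}
\begin{proof}
Lemma~\ref{lem:double} gives $\rank(T_n)=1+2\sum_{i\ge1}\lfloor n/2^i\rfloor$. The sum equals $n-H(n)$, since each term $2^e$ in the binary expansion of $n$ contributes $2^e-1$. Corollary~\ref{cor:extend} then gives $\rank(T'_n)=\rank(T_{n-1})+n-c$.
\end{proof}

\begin{cor}\label{cor:best}
Theorem~\ref{thm:main} holds for $\lceil\lg N\rceil<n\le N$ with the value $2N+n-\lceil\lg N\rceil-3$ in part (1). In particular, for every $n\ge2$ there is an explicit 0/1 tensor of size $[n]^3$ with rank $3n-\lceil\lg n\rceil-3$ over every field.
\end{cor}
\begin{proof}
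Let $\ell=\lceil\lg N\rceil$, so that $2^{\ell-1}<N\le2^\ell$. Starting from $x_1y_1z_1$, apply Lemma~\ref{lem:double} $\ell-1$ times to reach size $(2^{\ell-1},2^{\ell-1},\ell)$, and once more to reach $(N,N-1,\ell+1)$. One extension of the third side, with the new variable $y_N$, gives size $(N,N,n)$. These $\ell+1$ steps raise the gap from 2 to $\ell+3$. The count of ones and the explicitness follow as in Theorem~\ref{thm:main}.
\end{proof}

This last rank exceeds $\rank(T'_n)$ by $2H(n-1)-2\ge0$. When $n$ is a power of two, it equals the value in~\cite{lm}.

\end{document}
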